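\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prx}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{\Large Prophet Secretary and Matching: Short Proofs via Prescribed Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the prophet secretary problem, independent values from known distributions are shown in random order, and one of them may be accepted on the spot. Chen, Huang, Li, and Tang (SODA 2025) proved competitive ratios of $0.688$ for this problem and $0.641$ for its extension to bipartite matching, both with computer assistance. We give short, self-contained proofs of both theorems that can be checked by hand. For the first, all items face one threshold, tuned so that the stopping time has the same distribution on every instance. The analysis then consists of one elementary inequality and a few explicit integrals. For the second, a single algorithm replaces their mixture of two.
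\end{abstract}

\section{Introduction}

A prophet inequality compares an online algorithm, which sees independent values one at a time and may keep only one, with a prophet who takes the maximum. When an adversary orders the values, the best competitive ratio is $\frac12$~\cite{KS78}. The same ratio holds when the online items are vertices to be matched in an edge-weighted bipartite graph~\cite{FGL15}.

This paper concerns uniformly random order, where the two problems are called prophet secretary and prophet secretary matching. For the former, the initial ratio of $1-1/e$~\cite{EHLM17} was raised in a series of works~\cite{ACK18,CSZ21,Harb25} to $0.672$. The last two of these use blind strategies, which cannot exceed $0.675$~\cite{CSZ21}. Chen, Huang, Li, and Tang~\cite{CHLT25} passed this barrier with a ratio of $0.688$. They also improved the ratio for matching from $1-1/e$~\cite{EHKS18} to $0.641$.

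Their proof of $0.688$ treats the largest item separately, solves an extremal problem to bound the effect of the other items, and finishes with a computer search over a two-dimensional grid of mesh $10^{-4}$. Two recent papers obtain larger constants knowing only the expected maximum. Feng, Jin, Wu, and Xiang~\cite{FJWX26} reach $0.6902$ with a numerically specified piecewise-linear threshold; their short analysis of a two-piece threshold gives $0.6385$. Li~\cite{Li26} reaches $0.7005$ with an adaptive rule, certified by a box cover in interval arithmetic. We do not improve these constants. Our aim is a proof of $0.688$ that needs no machine, and we know of no earlier one.

\subsection{Our Contributions}

\paragraph{Result for Prophet Secretary.}
We reprove the ratio $0.688$ for arbitrary distributions, in the form of stochastic dominance (Theorem~\ref{thm:single}). All items are treated alike, and the only numerical step is to check that a sum of three explicit terms is less than $1$.

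\paragraph{Technique: Prescribing the Stopping Rate.}
Instead of choosing thresholds and then estimating when the algorithm stops, we choose the distribution of the stopping time and solve for the threshold. Now fix a value level $x$. While the threshold is above $x$, values above $x$ are accepted at exactly the prescribed rate. While it is below $x$, an elementary inequality (Lemma~\ref{lem:key}) bounds this rate in terms of two numbers: the probability that the maximum exceeds $x$, and the probability that we have already accepted a value above $x$. So each level is governed by a scalar differential inequality, which we integrate by separating variables.

\paragraph{Result for Prophet Secretary Matching.}
We also reprove the ratio $0.641$ (Theorem~\ref{thm:matching}). This part is independent of the first.

\paragraph{Technique: Postponing Large Vertices.}
We keep the three-stage algorithm of Yan~\cite{Yan24}, as extended to non-identical distributions in~\cite{CHLT25}, with the same stage boundaries and the same correlation argument. The new step moves part of each online vertex's activation rate from the first stage to the last, in proportion to its size. A parity argument then bounds the total first-stage rate by $\frac12$ on every instance. This removes the extremal problem, the second algorithm, and the computer verification of~\cite{CHLT25}.

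\subsection{Related Works}

Comparing the algorithm with the prophet level by level, for a common time-dependent threshold, follows Correa, Saona, and Ziliotto~\cite{CSZ21}. The language of activation comes from~\cite{CHLT25}, and the exponential attenuation in Section~\ref{sec:matching} goes back to Lee and Singla~\cite{LS18}. Tuning an online rule to hit prescribed probabilities is familiar from Alaei's work~\cite{Alaei14}. The closest idea we know is the arrival-time design of Peng and Tang~\cite{PT22,PT26} for order selection, which also controls the survival probability exactly. There the algorithm chooses the arrival times, whereas here they are given.

For matching, we use the correlated sampling of Manshadi, Oveis Gharan, and Saberi~\cite{MOS12} and Jaillet and Lu~\cite{JL14}. On the negative side, no algorithm for prophet secretary beats $0.7235$~\cite{GMS23}.

\section{Prophet Secretary}

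\subsection{Model}

Items $1,\dots,n$ have independent non-negative values $v_i\sim F_i$ with known distributions. They arrive at independent uniform times in $[0,1]$, independent of the values. An algorithm given only a random permutation can simulate these times by sorting $n$ uniform samples. It may accept one item, at the moment of its arrival. We write $\ALG$ for the accepted value, or $0$ if there is none. By simulating an extra item of value $0$, we may assume $n\ge2$.

\subsection{Our Result}

\begin{theorem}\label{thm:single}
There is an online algorithm such that $\Prx{\ALG>x}\ge0.688\cdot\Prx{\max_i v_i>x}$ for all $x\ge0$. Integrating over $x$, it is $0.688$-competitive for prophet secretary.
\end{theorem}

Section~\ref{sec:framework} defines an algorithm for each stopping rate and reduces its analysis to an integral inequality. Section~\ref{sec:warmup} tries a constant rate, and Section~\ref{sec:rate} gives the rate that proves the theorem.

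\subsection{Prescribed-Rate Algorithms}\label{sec:framework}

\subsubsection{General Framework}

Fix $\Gamma\in(0,1)$. A \emph{stopping rate} is a continuous non-decreasing function $h:[0,\Gamma]\to[0,2]$, positive on $(0,\Gamma]$, such that
\begin{equation}\label{eq:time}
T:=\int_0^\Gamma\frac{\dd y}{(1-y)h(y)}\le1 .
\end{equation}
Let $Y:[0,T]\to[0,\Gamma]$ be the inverse of $y\mapsto\int_0^y\frac{\dd u}{(1-u)h(u)}$, so that $Y'=(1-Y)h(Y)$. We will make $Y(t)$ the probability of stopping by time $t$.

A \emph{threshold rule} activates every value above some $\theta$, no value below $\theta$, and the value $\theta$ itself with some probability. Lower the threshold from $\infty$ to $0$, raising the tie probability continuously at each atom. This gives a nested family of rules, indexed by $z\in[0,n]$, in which rule $z$ activates $z$ items in expectation. Let $a_i(z)$ be the probability that rule $z$ activates item $i$. The functions $a_i$ are non-decreasing and sum to $z$, so they are continuous.

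\begin{tcolorbox}[title=Prescribed Stopping Rate]
\begin{enumerate}
\item Before any item arrives, fix a schedule $z(t)$ as in Lemma~\ref{lem:schedule}.
\item Apply rule $z(t)$ to an item that arrives at time $t\le T$. Ignore later items.
\item Accept the first item to be activated.
\end{enumerate}
\end{tcolorbox}

In the analysis we apply the rules to all items, even after one has been accepted. Different items are then activated independently, and item $i$ is not activated by time $t$ with probability
\[
q_i(t)=1-\int_0^t a_i(z(\tau))\dd\tau .
\]

\begin{lemma}\label{lem:schedule}
There is a continuous schedule $z:[0,T]\to[0,n]$ such that, for all $t\in[0,T]$,
\[
\sum_i\frac{a_i(z(t))}{q_i(t)}=h(Y(t))\qquad\text{and}\qquad\prod_i q_i(t)=1-Y(t).
\]
\end{lemma}

\begin{proof}
Let $\delta=(1-\Gamma)/2$. For $q\in[\delta,1]^n$, the map $z\mapsto\sum_i a_i(z)/q_i$ increases strictly and continuously from $0$ to at least $n\ge2$. So it equals $h(Y(t))$ at a unique point $Z(t,q)$, and $Z$ is continuous by uniqueness and compactness. Extend $Z$ to all $q\in\mathbb R^n$ by clipping each coordinate to $[\delta,1]$.

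The system $q_i'=-a_i(Z(t,q))$, $q_i(0)=1$, has a bounded continuous right-hand side, so it has a solution on $[0,T]$ by Peano's theorem. As long as every $q_i\ge\delta$, we have $(\ln\prod_i q_i)'=-h(Y)=(\ln(1-Y))'$, and hence $q_i\ge\prod_j q_j=1-Y\ge2\delta$. Thus the clipping never takes effect, and we take $z(t)=Z(t,q(t))$.
\end{proof}

\subsubsection{Sufficient Condition for Stochastic Dominance}

For $P\in(0,1]$ and $y\in[0,1)$, define
\[
r_P(y):=\frac{1-y}{P}+\frac{y^2}{2P^2}.
\]

\begin{lemma}\label{lem:key}
Let $0\le b_i\le p_i\le1$ and $b_i<1$ for all $i$, and suppose $P:=1-\prod_i(1-p_i)>0$. If $0\le y\le1-\prod_i(1-b_i)$, then
\[
\sum_i\frac{p_i}{1-b_i}\ge\frac1{r_P(y)} .
\]
\end{lemma}

\begin{proof}
Scaling down the $b_i$ can only decrease the left side, so we may assume $\prod_i(1-b_i)=1-y$. Note that $y\le P$. Let $c_i=\frac{p_i-b_i}{1-b_i}\in[0,1]$, so that $1-c_i=\frac{1-p_i}{1-b_i}$. By $\frac b{1-b}\ge-\ln(1-b)$ and the union bound $\sum_i c_i\ge1-\prod_i(1-c_i)$,
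\[
\sum_i\frac{p_i}{1-b_i}=\sum_i\frac{b_i}{1-b_i}+\sum_i c_i
\ge-\ln(1-y)+\frac{P-y}{1-y}=\int_0^P\frac{\dd u}{1-\min\{u,y\}} .
\]
By Cauchy--Schwarz, the last integral is at least
\[
\frac{P^2}{\int_0^P(1-\min\{u,y\})\dd u}=\frac{P^2}{P(1-y)+y^2/2}=\frac1{r_P(y)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sufficient}
Suppose that a stopping rate $h$ satisfies
\begin{equation}\label{eq:condition}
\int_0^{\Gamma P}\max\Big\{\frac1{h(y)},\,r_P(y)\Big\}\dd y\le\int_0^\Gamma\frac{\dd y}{h(y)}
\qquad\text{for all }P\in(0,1].
\end{equation}
Then $\Prx{\ALG>x}\ge\Gamma\cdot\Prx{\max_i v_i>x}$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Fix $x$, and call a value \emph{good} if it exceeds $x$. Let $p_i=\Prx{v_i>x}$ and $P=\Prx{\max_i v_i>x}$; we may assume $P>0$. Let $m_i(t)$ be the probability that item $i$ is good and activated, given that it arrives at time $t$. Let $G(t)$ be the probability of accepting a good value by time $t$. An activated item is accepted exactly when no other item was activated earlier. So $G$ is absolutely continuous and, for almost every $t$,
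\[
G'(t)=\sum_i m_i(t)\prod_{j\ne i}q_j(t)=(1-Y(t))\sum_i\frac{m_i(t)}{q_i(t)} .
\]
We bound the last sum according to the threshold at time $t$.

\emph{The threshold exceeds $x$.} Every activated value is good, so $m_i(t)=a_i(z(t))$ for all $i$. The sum equals $h(Y(t))$, which is at least $h(G(t))$ because $G\le Y$.

\emph{The threshold is at most $x$.} Every good value is activated, so $m_i(t)=p_i$ for all $i$. Let $b_i=\int_0^t m_i(\tau)\dd\tau$ be the probability that item $i$ is good and activated by time $t$. Then $b_i\le p_i$ and $0<q_i(t)\le1-b_i$. Accepting a good value requires activating one, so $G(t)\le1-\prod_i(1-b_i)$. By Lemma~\ref{lem:key}, the sum is at least $1/r_P(G(t))$.

In both cases the sum is positive for $t>0$, so $G$ is strictly increasing. Writing $f=\max\{1/h,r_P\}$, we have shown that $f(G)\,G'\ge1-Y$ almost everywhere. Integrating,
\[
\int_0^{G(T)}f(y)\dd y\ge\int_0^T(1-Y(t))\dd t=\int_0^\Gamma\frac{\dd y}{h(y)}\ge\int_0^{\Gamma P}f(y)\dd y .
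\]
Since $f>0$, it follows that $G(T)\ge\Gamma P$.
\end{proof}

\subsection{Warm-up: Constant Rate}\label{sec:warmup}

Take $h\equiv1$ and $\Gamma=1-1/e$, so that $T=1$. Since $r_P(y)\le1/P$ for $y\le P$, condition~\eqref{eq:condition} holds, and we recover the ratio $1-1/e$.

This estimate is wasteful. For any $\Gamma$, direct integration gives
\begin{equation}\label{eq:surplus}
\int_0^{\Gamma P}r_P(y)\dd y=\Gamma-\kappa P,\qquad\text{where}\quad\kappa:=\frac{\Gamma^2}2-\frac{\Gamma^3}6 .
\end{equation}
So there is a surplus of $\kappa P$ at level $P$. We will start from the rate $1/r_1$ and slow it down at the beginning, in a way that costs at most $\kappa P$ for every $P$.

\subsection{An Increasing Rate}\label{sec:rate}

Let $\Gamma=0.688$, so that $\kappa<0.1824$. Set $h(0)=0$, and for $y\in(0,\Gamma]$ define
\[
\frac1{h(y)}:=r_1(y)+(1-y)\Big(\sqrt{\kappa/s}-1\Big)^+,\qquad\text{where}\quad s=s(y):=y-\frac{y^2}2 .
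\]
Note that $\dd s=(1-y)\dd y$, that $1-y=\sqrt{1-2s}$, and that $s(\Gamma)>\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We check the hypotheses of Lemma~\ref{lem:sufficient}. Both terms of $1/h$ are non-increasing, and $r_1(y)=\frac{1+(1-y)^2}2\ge\frac12$. So $h$ is non-decreasing and at most $2$. It is continuous because $1/h(y)\to\infty$ as $y\to0$.

\paragraph{Condition~\eqref{eq:condition}.}
Since $r_P(y)-r_1(y)\ge(1-y)(1/P-1)\ge0$,
\[
\int_0^{\Gamma P}\Big(\frac1{h(y)}-r_P(y)\Big)^+\dd y
\le\int_0^\infty\Big(\sqrt{\kappa/s}-\frac1P\Big)^+\dd s=2\kappa P-\kappa P=\kappa P .
\]
Adding~\eqref{eq:surplus}, the left side of~\eqref{eq:condition} is at most $\Gamma$. The right side equals
\[
\int_0^\Gamma r_1(y)\dd y+\int_0^\kappa\big(\sqrt{\kappa/s}-1\big)\dd s=(\Gamma-\kappa)+\kappa=\Gamma .
\]

\paragraph{Condition~\eqref{eq:time}.}
By convexity, $1/\sqrt{1-2s}\le1+\frac32s$ on $[0,\frac15]$, since this holds at both endpoints. Hence
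\begin{align*}
T&=\int_0^\Gamma\frac{1+(1-y)^2}{2(1-y)}\dd y+\int_0^\kappa\frac{\sqrt{\kappa/s}-1}{\sqrt{1-2s}}\dd s\\
&\le\frac12\ln\frac1{0.312}+\frac{1-0.312^2}4+\Big(\kappa+\frac{\kappa^2}4\Big)
<\frac7{12}+0.2257+0.1908<1 .
\end{align*}
For the logarithm we used $e^{7/6}>2.718\cdot(1+\frac16+\frac1{72})>3.208>1/0.312$.
\end{proof}

\section{Prophet Secretary Matching}\label{sec:matching}

\subsection{Preliminaries}

\paragraph{Model.}
A set $U$ of offline vertices is given. Online vertices $1,\dots,n$ arrive at independent uniform times in $[0,1]$. Vertex $i$ has an independent type $v_i$ from a finite set, equal to $v$ with known probability $p_i^v$, and its edge to $u\in U$ has weight $w_{uv_i}\ge0$. On its arrival, we learn its type and may match it to an unmatched offline vertex. The benchmark is the expected weight of a maximum-weight matching.

\paragraph{Offline Statistics.}
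Let $x_i^{(u,v)}$ be the probability that $v_i=v$ and the optimal matching pairs $i$ with $u$. The benchmark equals $\sum_{i,u,v}w_{uv}\,x_i^{(u,v)}$. Let $\rho_i^{(u,v)}=x_i^{(u,v)}/p_i^v$, ignoring types of probability $0$. Then $\sum_u\rho_i^{(u,v)}\le1$, and for every $u$ and all sets of types $S_1,\dots,S_n$,
\begin{equation}\label{eq:lp}
\sum_i\sum_{v\in S_i}x_i^{(u,v)}\le\Prx{v_i\in S_i\text{ for some }i}.
\end{equation}
We use no other property of these numbers, so a solution of the corresponding linear program~\cite{GKS19} serves equally well. Define
\[
x_i^u:=\sum_v x_i^{(u,v)},\qquad
d_i^u:=\sum_v\big(2x_i^{(u,v)}-p_i^v\big)^+,\qquad
\sigma_u:=\sum_i d_i^u\,(1-x_i^u).
\]
By~\eqref{eq:lp}, $\sum_i x_i^u\le1$. The factor $1-x_i^u$ in $\sigma_u$ is what makes the next bound hold on all instances.

\begin{lemma}\label{lem:half}
For every $u\in U$, we have $\sigma_u\le\frac12$.
\end{lemma}

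\begin{proof}
Let $S_i=\{v:\rho_i^{(u,v)}>\frac12\}$ and $\pi_i=\Prx{v_i\in S_i}$. Let $N$ count the indices $i$ with $v_i\in S_i$. By~\eqref{eq:lp},
\[
D:=\sum_i d_i^u\le2\Prx{N\ge1}-\Ex{N}\le\Prx{N=1}.
\]
If every $\pi_i\le\frac12$, then $\sigma_u\le D\le\Prx{N\text{ is odd}}=\frac12\big(1-\prod_i(1-2\pi_i)\big)\le\frac12$.

Otherwise, pick $k$ with $\pi_k>\frac12$, and let $\pi=\Prx{v_j\in S_j\text{ for some }j\ne k}$. Since $d_j^u\le\sum_{v\in S_j}x_j^{(u,v)}$, inequality~\eqref{eq:lp} gives $\pi\ge D-d_k^u$. Therefore
\[
D\le\pi_k(1-\pi)+(1-\pi_k)\pi\le\pi_k-(2\pi_k-1)(D-d_k^u).
\]
This rearranges to $D\le\frac12+\big(1-\frac1{2\pi_k}\big)d_k^u$. Finally, $1-\frac1{2\pi_k}\le\frac{\pi_k}2\le x_k^u$, so $\sigma_u\le D-x_k^u d_k^u\le\frac12$.
\end{proof}

\subsection{Our Result}

\begin{theorem}\label{thm:matching}
There is an online algorithm such that, for all $i,u,v$, vertex $i$ has type $v$ and is matched to $u$ with probability at least $0.641\cdot x_i^{(u,v)}$. In particular, it is $0.641$-competitive for prophet secretary matching.
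\end{theorem}

\subsection{Three-Stage Activation with Postponement}

\paragraph{Correlated Sampling~\cite{MOS12,JL14}.}
When vertex $i$ arrives with type $v$, divide a circle of length $1$ into arcs of lengths $\rho_i^{(u,v)}$, labeled by $u\in U$, and label the remainder $\bot$. The labels of a uniform point and of its antipode are the \emph{first} and \emph{second choice} of $i$. Writing $\rho=\rho_i^{(u,v)}$, the vertex $u$ is both choices with probability $(2\rho-1)^+$. It is the first choice only with probability $\rho-(2\rho-1)^+$, and likewise the second choice only.

\paragraph{Activation Rates.}
The rate of $i$ at $u$ depends on the role of $u$ and on the arrival time, as in the following table. The last row is its expectation $A_i^u(t)$ over the type and the choices of $i$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
Role of $u$ & Stage 1: $[0,0.05)$ & Stage 2: $[0.05,0.75)$ & Stage 3: $[0.75,1]$\\\hline
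both choices & $1-x_i^u$ & $1$ & $1+x_i^u/2$\\
first choice only & $0$ & $1$ & $1$\\
second choice only & $0$ & $0$ & $1$\\\hline
$A_i^u(t)$ & $d_i^u(1-x_i^u)$ & $x_i^u$ & $2x_i^u-d_i^u(1-x_i^u/2)$
\end{tabular}
\end{center}
Let $q_i^u(t)=\exp\big(-\int_0^t A_i^u(\tau)\dd\tau\big)$.

\begin{tcolorbox}[title=Three-Stage Activation with Postponement]
Offline vertices start \emph{open}, and close when they are matched.
\begin{enumerate}
\item When vertex $i$ arrives at time $t$, it samples its two choices. It activates each distinct choice $u\ne\bot$ independently, with probability equal to its rate times $q_i^u(t)$.
\item Match $i$ to the first of its choices that it has activated and that is open, if any.
\item During Stage 2, each $u$ has an independent Poisson clock of rate $1-\sum_i x_i^u$. When the clock rings, it activates and closes $u$.
\end{enumerate}
\end{tcolorbox}

The probabilities are valid: the only rate above $1$ occurs in Stage 3, where $q_i^u(t)\le e^{-0.7x_i^u}\le1/(1+x_i^u/2)$.

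\subsubsection{Proof of Theorem~\ref{thm:matching}}

Call the online vertices and the clocks \emph{agents}. Activations do not depend on which vertices are open, so the agents activate independently of one another. Vertex $i$ activates $u$ before time $t$ with probability $\int_0^t A_i^u q_i^u\dd\tau=1-q_i^u(t)$.

Let $Q_u(t)$ be the probability that no agent activates $u$ before time $t$. Including the clock, the total rates at $u$ in the three stages are $\sigma_u$, $1$, and at most $2-\sigma_u$. Hence
\begin{equation}\label{eq:survival}
Q_u(0.75)\le e^{-0.7}<\tfrac12\qquad\text{and}\qquad Q_u(t)\ge R_{\sigma_u}(t),
\end{equation}
where $-\ln R_\sigma$ starts at $0$ and has slopes $\sigma$, $1$, $2-\sigma$ in the three stages.

\begin{lemma}\label{lem:edge}
Condition on the arrival time $t$, the type, and the choices of vertex $i$. If $u$ is its first choice, then $i$ is matched to $u$ with probability at least its rate times $Q_u(t)$. If $u$ is its second choice only and $t\ge0.75$, then this probability is at least $Q_u(t)/2$.
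\end{lemma}

\begin{proof}
Let $E$ be the event that no other agent activates $u$ before time $t$. Then $q_i^u(t)\Prx{E}=Q_u(t)$, and $u$ is open on $E$. This proves the first claim, and also the second when the first choice is $\bot$.

Now let the first choice be $u'\in U\setminus\{u\}$. Let $E'$ be the event that no other agent activates $u'$ before time $0.75$. In the first two stages only first choices and clocks have positive rates, so $u'$ is closed if $E'$ fails. For the same reason, no single agent can violate both $E$ and $E'$. Applying $1-a-b\le(1-a)(1-b)$ to each agent gives $\Prx{E\cap E'}\le\Prx{E}\Prx{E'}$.

If $i$ activates $u$ and $E$ holds, then $i$ is matched to $u$, unless $i$ also activates $u'$ and $E'$ holds. So the probability of this match is at least
\[
q_i^u(t)\Big(\Prx{E}-q_i^{u'}(t)\Prx{E\cap E'}\Big)\ge Q_u(t)\big(1-Q_{u'}(0.75)\big)\ge Q_u(t)/2 ,
\]
using $q_i^{u'}(t)\le q_i^{u'}(0.75)$ and~\eqref{eq:survival}.
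\end{proof}

Let $c_k$ be the integral of $R_\sigma$ over Stage $k$, at $\sigma=\sigma_u$. Write $\rho=\rho_i^{(u,v)}$ and $z=(2\rho-1)^+$. By Lemma~\ref{lem:edge} and~\eqref{eq:survival}, given $v_i=v$, vertex $i$ is matched to $u$ with probability at least
\[
z\Big((1-x_i^u)c_1+c_2+\big(1+\tfrac12x_i^u\big)c_3\Big)+(\rho-z)\big(c_2+\tfrac32c_3\big)
\ge\rho\cdot\min\big\{c_1+c_2+c_3,\ c_2+\tfrac32c_3\big\},
\]
because the coefficient of $z$ is a convex combination of the two terms in the minimum.

Both terms decrease in $\sigma$. Indeed, $\partial_\sigma R_\sigma(t)=R_\sigma(t)\big((t-0.75)^+-\min\{t,0.05\}\big)$, and $R_\sigma$ is non-increasing in $t$. Therefore
\[
\partial_\sigma c_1\le0,\qquad
\partial_\sigma c_2\le-0.035\,R_\sigma(0.75),\qquad
\partial_\sigma c_3\le R_\sigma(0.75)\int_{0.8}^1(t-0.8)\dd t=0.02\,R_\sigma(0.75).
\]
By Lemma~\ref{lem:half}, it remains to evaluate them at $\sigma=\frac12$, where
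\begin{gather*}
c_1=2(1-e^{-0.025})>0.0493,\qquad c_2=e^{-0.025}-e^{-0.725}>0.4909,\\
c_3=\tfrac23(e^{-0.725}-e^{-1.1})>0.1009 .
\end{gather*}
Thus $c_1+c_2+c_3>0.641$ and $c_2+\frac32c_3>0.642$. Multiplying by $p_i^v$ proves the theorem. \qed

\end{document}
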